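\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Singular spectrum of staircase transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every staircase transformation, and more generally every
polynomial staircase transformation, has singular spectrum. The cutting
parameters may grow at any rate and the invariant measure may be finite or
infinite. When the measure is finite, it is enough that at infinitely many
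stages a fixed proportion of consecutive spacers follow a polynomial of bounded
degree. The proof shows that Weyl sums cannot be flat on any set of positive
measure. Along the way we show that the additive energy of $L$ consecutive
values of a cubic or quartic polynomial is $O(L^2)$, with an absolute constant.
\end{abstract}

\keywords{Rank one transformation, singular spectrum, Weyl sums, flat polynomials}
\subjclass[2020]{37A30, 11L15, 11D45, 42A55}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A \emph{rank one transformation} is specified by integers $r_n\ge 2$ and
$s_{n,j}\ge 0$, where $n\ge 0$ and $0\le j<r_n$. One starts from a tower of
height $h_0=1$ consisting of a single interval. At stage $n$ the tower is cut
into $r_n$ columns of equal width, $s_{n,j}$ new levels, called \emph{spacers},
are put on top of the $j$th column, and the columns are stacked from left to
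right. In the new tower the $j$th column begins at level
\[
a_{n,j}=jh_n+s_{n,0}+\ldots+s_{n,j-1},
\]
and the new height is $h_{n+1}=a_{n,r_n}$. Moving one level up defines, in the
limit, an invertible transformation $T$ preserving a finite or infinite measure.

We say that $T$ has \emph{singular spectrum} if all spectral measures of the
operator $Uf=f\circ T^{-1}$ on $L^2$ are singular with respect to the Lebesgue
measure on $\T=\R/\Z$. This property is governed by the polynomials
\begin{equation}\label{eq:Pn}
P_n(\theta)=\frac1{\sqrt{r_n}}\sum_{j=0}^{r_n-1}\e(a_{n,j}\theta),
\qquad \e(\theta)=\exp(2\pi i\theta).
\end{equation}

The transformation $T$ is a \emph{staircase} if $s_{n,j}=j$. It is a
\emph{polynomial staircase} if $s_{n,j}=p_n(j)$ for some polynomials $p_n$ of
bounded degree. These are the standard explicit counterparts of the random
mixing constructions of Ornstein~\cite{Orn}. Adams~\cite{Ad} proved the
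conjecture of Smorodinsky that the classical staircase, in which $r_n$ increases
by one at each stage, is mixing. Creutz and Silva~\cite{CS1,CS2} extended this
to faster growing $r_n$ and to a wide class of polynomial staircases. Our aim is
to show that all transformations in this family have singular spectrum.

\subsection{Previous results and questions}

Bourgain~\cite{Bou} proved that Ornstein's transformations almost surely have
singular spectrum, and El Abdalaoui, Parreau and Prikhod'ko~\cite{APP} extended
this to more general random spacers. Klemes~\cite{Kl} proved singularity for the
classical staircase. Klemes and Reinhold~\cite{KR} proved it for arbitrary
spacers under the condition
\begin{equation}\label{eq:KR}
\sum_{n=0}^\infty r_n^{-2}=\infty,
\end{equation}
and conjectured it for all rank one transformations. El Abdalaoui~\cite{Abd}
obtained further examples by means of a central limit theorem for trigonometric
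sums.

To the best of our knowledge, the following case of the conjecture has remained
open even for $s_{n,j}=j$.

\begin{question}\label{q:main}
Does every polynomial staircase have singular spectrum, whatever the sequence
$(r_n)$ is?
\end{question}

In the absence of a condition like~\eqref{eq:KR}, one has to keep $|P_n|$ away
from $1$ by an amount which does not decay with $r_n$, and to do so on every set
of positive measure. This is a local form of a problem of Bourgain~\cite{Bou},
who asked whether there is $c>0$ such that
\begin{equation}\label{eq:Bou}
\int_\T\Bigl|\sum_{a\in A}\e(a\theta)\Bigr|\,d\theta\le(1-c)\sqrt N
\end{equation}
for all sets $A$ of $N\ge2$ integers. He obtained~\eqref{eq:Bou} with $c$ of
order $(\log N)/N$. Sanders~\cite{San} has recently given sets for which the
left-hand side exceeds $0.95\sqrt N$, and has shown that lifts of certain nearly
perfect difference sets are not flat. For real frequencies,
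Prikhod'ko~\cite{Pri} has constructed sums of staircase type which are flat on
a given compact subinterval of $(0,\infty)$. One therefore expects the
arithmetic of the numbers $a_{n,j}$ to play a role in Question~\ref{q:main}.

\subsection{Notation and conventions}

We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$ for a constant $C$. Implied
constants may depend on degrees of polynomials and on parameters which have been
fixed, but never on the coefficients of a polynomial. A quantity is at most
$L^{o(1)}$ if it is $O(L^\varepsilon)$ for each $\varepsilon>0$.

The Lebesgue measure on $\T$ is denoted by $\lambda$, and $\|\cdot\|_p$ is the
norm in $L^p(\T)$. A \emph{block} is a finite set of consecutive integers. A
sequence of functions $P_\nu$ is \emph{flat} on a measurable set $E\subseteq\T$
if
\[
\int_E\bigl||P_\nu|-1\bigr|\,d\lambda\to0,\qquad \nu\to\infty.
\]

\section{Main results}

\subsection{Results on the spectral type}

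We answer Question~\ref{q:main} in full.

\begin{theorem}\label{thm:stair}
Every polynomial staircase, of finite or infinite measure, has singular
spectrum.
\end{theorem}

In fact only a part of the construction needs to be polynomial.

\begin{theorem}\label{thm:partial}
Let $T$ be a rank one transformation, and let $d\ge0$ and $\kappa>0$. Suppose
that for infinitely many $n$ there is a block $J_n\subseteq\{0,\ldots,r_n-1\}$
on which $j\mapsto s_{n,j}$ agrees with a polynomial $p_n$ of degree at most
$d$, and such that
\begin{equation}\label{eq:kappa}
\#J_n\ge\kappa r_n,\qquad \sum_{j\in J_n}(h_n+s_{n,j})\ge\kappa h_{n+1}.
\end{equation}
Then $T$ has singular spectrum.
\end{theorem}

The ratio of the measures of two consecutive towers is $h_{n+1}/(r_nh_n)$. So if
the invariant measure is finite then
\begin{equation}\label{eq:finite}
h_{n+1}/(r_nh_n)\to1,
\end{equation}
and the second condition in~\eqref{eq:kappa} follows from the first after
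decreasing $\kappa$. Nothing is assumed about the other spacers or the other
stages. In particular, Theorem~\ref{thm:partial} applies to the finite measure
preserving almost staircases used in the theory of spectral multiplicities,
see~\cite{Dan}.

The same argument gives a criterion in which polynomials do not appear.

\begin{theorem}\label{thm:crit}
Let $T$ be a rank one transformation of finite measure, and let $p>2$ and
$C,\kappa>0$. Suppose that for infinitely many $n$ there is a block
$J_n\subseteq\{0,\ldots,r_n-1\}$ with $\#J_n\ge\kappa r_n$ such that
\[
\Bigl\|\sum_{j\in I}\e(a_{n,j}\theta)\Bigr\|_p\le C(\#I)^{1/2}
\]
for all blocks $I\subseteq J_n$. Then $T$ has singular spectrum.
\end{theorem}

\subsection{Results on Weyl sums}

We also obtain~\eqref{eq:Bou} for sets of polynomial values.

\begin{theorem}\label{thm:L1}
For each $D\ge2$ there is $c_D>0$ with the following property. If $N\ge2$ and
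$Q$ is an integer-valued polynomial of degree $D$ with $Q(1)<\ldots<Q(N)$, then
\[
\int_\T\Bigl|\sum_{j=1}^N\e(Q(j)\theta)\Bigr|\,d\theta\le(1-c_D)\sqrt N.
\]
\end{theorem}

The linear coefficient of the phase in~\eqref{eq:Pn} involves $h_n$, which can
have any size compared with $r_n$. We therefore need moment bounds which are
uniform in the coefficients. For a block $I$, let $\mathsf E(Q;I)$ be the number
of solutions to
\begin{equation}\label{eq:energy}
Q(x_1)+Q(x_2)=Q(x_3)+Q(x_4),\qquad x_1,\ldots,x_4\in I.
\end{equation}

\begin{theorem}\label{thm:energy}
For each $D\ge3$ there is $C_D$ such that $\mathsf E(Q;I)\le C_D(\#I)^2$ for
every real polynomial $Q$ of degree $D$ and every block $I$.
\end{theorem}

For $D\ge5$ this is a direct consequence of the dimension growth bound of
Castryck, Cluckers, Dittmann and Nguyen~\cite{CCDN}. In degrees $3$ and $4$ the
general bounds lose an unbounded factor, see~\cite{BCN}, and our argument can
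afford no such loss. For a \emph{fixed} cubic or quartic polynomial, sharper
results are due to Wooley~\cite{Woo} and Browning~\cite{Bro}, respectively.

\subsection{Outline of the argument}

An absolutely continuous component in the spectrum forces $P_n$ to be flat on a
set $E$ of positive measure. An entire function of exponential type with
constant modulus on $\R$ is a pure exponential. Hence, near most $\theta\in E$,
almost all of $P_n$ comes from one short block of frequencies, which depends on
$\theta$. A moment bound of order $p>2$ shows that this block rarely lies in the
polynomial part of the sum. That part is then small on most of $E$, which is
incompatible with its second moment over $E$.

\section{Preliminaries}

\subsection{Reduction to flatness}

The next lemma is a form of the singularity criterion of Bourgain~\cite{Bou},
see also~\cite{AN,APP,KR}. We include a short proof.

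\begin{lemma}\label{lem:flat}
Suppose that the spectrum of a rank one transformation is not singular. Then
every subsequence of $(P_n)$ has a further subsequence which is flat on some set
of positive measure.
\end{lemma}

\begin{proof}
Let $f_n$ be the $L^2$-normalised indicator function of the base of the $n$th
tower. Let $\sigma_n$ be its spectral measure and $\rho_n$ the density of the
absolutely continuous part of $\sigma_n$. We have
\[
f_n=r_n^{-1/2}\sum_{j=0}^{r_n-1}U^{a_{n,j}}f_{n+1},
\]
and so $\rho_n=|P_n|^2\rho_{n+1}$. The functions $U^kf_n$ span a dense subspace
of $L^2$, and each $P_n$ has finitely many zeros. Hence $\rho_0$ is positive on a
set of positive measure.

Split $\{0,\ldots,N-1\}$ into two sets $\mathcal F$ and $\mathcal G$. The sums
$\sum_{n\in\mathcal G}a_{n,j_n}$ with $0\le j_n<r_n$ are distinct levels of the
$N$th tower, so $\int\prod_{n\in\mathcal G}|P_n|^2\,d\sigma_N=1$. Writing
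\[
\rho_0=\prod_{n\in\mathcal F}|P_n|^2\cdot
\rho_N\prod_{n\in\mathcal G}|P_n|^2
\]
and using the H\"older inequality, we get for every finite set $\mathcal F$
\begin{equation}\label{eq:holder}
0<\int_\T\rho_0^{1/3}\,d\lambda\le
\Bigl(\int_\T\prod_{n\in\mathcal F}|P_n|\,d\lambda\Bigr)^{2/3}.
\end{equation}

Pass to a subsequence along which $|P_n|$ converges weakly in $L^2(\T)$ to some
$\psi\ge0$. The nonzero frequencies of $|P_n|^2$ have size at least $h_n$, so for
continuous $\chi$
\begin{equation}\label{eq:psi}
\int_\T\chi\,(|P_n|-1)^2\,d\lambda\to2\int_\T\chi\,(1-\psi)\,d\lambda.
\end{equation}
In particular $\psi\le1$. Take $\mathcal F=\{n_1<\ldots<n_k\}$
in~\eqref{eq:holder} and let $n_k,\ldots,n_1$ tend to infinity in turn along the
subsequence. The last integral in~\eqref{eq:holder} becomes
$\int\psi^k\,d\lambda$. Letting $k\to\infty$, we see that $E=\{\psi=1\}$ has
positive measure.

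For continuous $0\le\chi\le1$, the Cauchy--Schwarz inequality and~\eqref{eq:psi}
give
\[
\limsup_{n}\int_E\bigl||P_n|-1\bigr|\,d\lambda\le
2\|\mathbf 1_E-\chi\|_2+\Bigl(2\int_\T\chi\,(1-\psi)\,d\lambda\Bigr)^{1/2}.
\]
It remains to let $\chi\to\mathbf 1_E$ in $L^2(\T)$.
\end{proof}

\subsection{Exponential polynomials of nearly constant modulus}

Consider finite sums
\begin{equation}\label{eq:F}
F(t)=\sum_jc_j\e(\xi_jt),\qquad \xi_j\in[0,1].
\end{equation}
For $\varphi\in C_c^\infty(\R)$ put
$\widehat\varphi(z)=\int\varphi(\xi)\e(-\xi z)\,d\xi$ and
\[
F[\varphi]=\sum_jc_j\varphi(\xi_j)=\int_\R F(t)\widehat\varphi(t)\,dt.
\]
We show that if $|F|$ is nearly constant then $F$ has essentially one frequency.
For ultraflat polynomials, the distribution of this local frequency is the
subject of Saffari's phase problem, solved by Erd\'elyi~\cite{Erd}.

\begin{lemma}\label{lem:tone}
Let $M,\delta>0$ and let $\mathcal W\subseteq C_c^\infty(\R)$ be finite. There is
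$\varepsilon>0$ such that if a sum~\eqref{eq:F} satisfies
\[
\int_\R\frac{|F(t)|^2}{1+t^2}\,dt\le M,\qquad
\int_0^1\bigl||F(t)|-1\bigr|\,dt\le\varepsilon,
\]
then for some $\xi\in\R$ and some $c\in\C$ with $|c|=1$ we have
\[
|F[\varphi]-c\varphi(\xi)|\le\delta,\qquad\varphi\in\mathcal W.
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $F_\nu$ with $\varepsilon=1/\nu$. Fix a
smooth $\chi$ supported in $[-1,2]$ and equal to $1$ on $[0,1]$. For $z\in\C$,
\[
F_\nu(z)=\int_\R F_\nu(t)\widehat\chi(t-z)\,dt,\qquad
\widehat\chi(z)\ll(1+|z|)^{-2}\exp(4\pi|\operatorname{Im}z|).
\]
The Cauchy--Schwarz inequality gives, uniformly in $\nu$,
\begin{equation}\label{eq:type}
F_\nu(z)\ll(1+|z|)\exp(4\pi|\operatorname{Im}z|).
\end{equation}
By Montel's theorem, a subsequence converges locally uniformly to an entire
function $F$ of exponential type with $|F|=1$ on $[0,1]$. Then
$F(z)\overline{F(\bar z)}=1$ identically, so $F$ has no zeros. By the Hadamard
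factorisation theorem $F(z)=c\,\e(\xi z)$, and necessarily $|c|=1$ and
$\xi\in\R$. By~\eqref{eq:type} and dominated convergence,
$F_\nu[\varphi]\to c\varphi(\xi)$ along the subsequence for each
$\varphi\in\mathcal W$, a contradiction.
\end{proof}

\subsection{Some tools from the determinant method}

We quote four results, in the cases which we need. For a polynomial $F$, let
$\|F\|$ be the largest modulus of its coefficients. The first result
is~\cite[Theorem~4]{CCDN}.

\begin{lemma}\label{lem:CCDN}
Let $f\in\Z[x,y,z]$ have degree $D\ge5$, and let its homogeneous part of degree
$D$ be absolutely irreducible. For $B\ge1$, it has $O(B)$ integer zeros in
$[-B,B]^3$.
\end{lemma}

The second is due to Binyamini, Cluckers and Novikov~\cite[Theorem~2]{BCN}.

\begin{lemma}\label{lem:BCN}
For $B\ge3$, an irreducible curve of degree $m$ in $\C^3$ contains
$O(m^2B^{1/m}(\log B)^{O(1)})$ integer points of $[-B,B]^3$, with absolute
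implied constants.
\end{lemma}

The third is due to Walsh~\cite[Theorem~1.3]{Wal}, see also~\cite[Section~3]{CCDN}.

\begin{lemma}\label{lem:Walsh}
Let $F$ be a primitive irreducible integral quartic form in four variables and
let $B\ge2$. There is a form of degree
\[
O\bigl(B^{3/4}\|F\|^{-1/16}\log(2\|F\|)+\log B\bigr),
\]
not divisible by $F$, which vanishes at all integer zeros of $F$ in $[-B,B]^4$.
\end{lemma}

The fourth is the divisibility estimate of Salberger~\cite{Sal}, as stated
in~\cite[Section~2]{CCDN}, see also~\cite[Theorem~2.2]{Wal}.

\begin{lemma}\label{lem:Sal}
Let $f\in\Z[x,y,z]$ be a primitive absolutely irreducible quartic. Let $p$ be a
prime, larger than an absolute constant, modulo which $f$ remains an absolutely
irreducible quartic. If $\mathbf x_1,\ldots,\mathbf x_s$ are integer zeros of $f$
and $F_1,\ldots,F_s\in\Z[x,y,z]$, then the $p$-adic order of
$\det(F_j(\mathbf x_i))$ is at least
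\[
\frac{2\sqrt2}{3}\cdot\frac{s^{3/2}}{p+O(p^{1/2})}-O(s).
\]
\end{lemma}

\section{Uniform bounds for moments of Weyl sums}

\subsection{Reduction of the coefficients}\label{sec:red}

We prove Theorem~\ref{thm:energy} in Sections~\ref{sec:red}--\ref{sec:quartic}.
We may assume that $I=\{1,\ldots,L\}$ with $L$ large, and that
$Q(x)=c_1x+\ldots+c_Dx^D$. Put
\[
\Delta_k=x_1^k+x_2^k-x_3^k-x_4^k,
\]
so that~\eqref{eq:energy} reads $c_1\Delta_1+\ldots+c_D\Delta_D=0$.

We use a device of Heath-Brown~\cite{HB}. Let $V\subseteq\R^D$ be spanned by the
vectors $(\Delta_1,\ldots,\Delta_D)$ coming from solutions. By Cramer's rule,
$V^\perp$ has a basis of integer vectors with entries at most $L^{O(1)}$. Since
$(c_1,\ldots,c_D)\in V^\perp$, one of them has a nonzero last coordinate. Using
it as the coefficient vector loses no solutions. So we may assume that
\begin{equation}\label{eq:height}
c_k\in\Z,\qquad |c_k|\le L^{O(1)},\qquad\gcd(c_1,\ldots,c_D)=1,\qquad c_D\ne0.
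\end{equation}

If $D\ge5$ we fix $x_4$ and apply Lemma~\ref{lem:CCDN}. This is allowed because
the form $x_1^D+x_2^D-x_3^D$ is nonsingular, and it gives
$\mathsf E(Q;I)\ll L^2$.

\subsection{Cubic polynomials}

Here we reduce to binary quadratic equations, in the spirit of~\cite{Woo}. Put
$m=\Delta_1$, $g=\gcd(c_2,c_3)$, $c_3=gA$ and $c_2=gB$. The equation is
$g(A\Delta_3+B\Delta_2)+c_1m=0$. As $\gcd(g,c_1)=1$, we have $m=gm'$, where $m'$
divides $A\Delta_3+B\Delta_2$. Modulo $m$ we have
$x_3x_4-x_1x_2\equiv(x_1-x_3)(x_1-x_4)$, and hence
\begin{equation}\label{eq:cong}
A\Delta_3+B\Delta_2\equiv(x_1-x_3)(x_1-x_4)\bigl(3A(x_1+x_2)+2B\bigr)\pmod m.
\end{equation}
If $m=0$ then one of the three factors vanishes, which gives $O(L^2)$ solutions.

Fix $m\ne0$. By~\eqref{eq:cong}, one of the three factors is divisible by a
divisor $n\ge|m'|^{1/3}$ of $m'$. Since $\gcd(3A,2B)$ divides $6$ and $n\le2L$,
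this restricts one of the quantities
\begin{equation}\label{eq:three}
x_1-x_3,\qquad x_1-x_4,\qquad x_1+x_2
\end{equation}
to $O(L/n)$ values.

We now count solutions with a given $m$ and a given value of one of the
quantities~\eqref{eq:three}. Let $y_i=3c_3x_i+c_2$ for $i=1,2$ and
$y_i=-3c_3x_i-c_2$ for $i=3,4$. With $M=3c_3m$ and $k=9c_1c_3-3c_2^2$ we have
\[
y_1+\ldots+y_4=M,\qquad y_1^3+\ldots+y_4^3+kM=0.
\]
The given quantity fixes $s=y_1+y_i$ for one $i\in\{2,3,4\}$. Let $z_1=y_1-y_i$
and let $z_2$ be the difference of the other two variables. Then
\begin{equation}\label{eq:conic}
3sz_1^2+3(M-s)z_2^2=-s^3-(M-s)^3-4kM,
\end{equation}
and $(z_1,z_2)$ determines the solution.

The right-hand side of~\eqref{eq:conic} has degree two in $s$. So for all but at
most four values of $s$, the three coefficients of~\eqref{eq:conic} are nonzero.
There are then at most $L^{o(1)}$ solutions, by~\eqref{eq:height} and the
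classical bound $O((|abc|Z)^\varepsilon)$ for the number of integer solutions to
$az_1^2+bz_2^2=c$ with $|z_1|,|z_2|\le Z$, where $a,b,c$ are nonzero integers,
see~\cite[Lemma~3.5]{VW}. For each exceptional $s$ there are $O(L)$ solutions.
Indeed, each of $z_1,z_2$ takes $O(L)$ values, and as $M\ne0$ one of them
determines the other up to sign.

Summing over $m'$ and its divisors $n$, we obtain
\[
\mathsf E(Q;I)\ll L^2+L^{1+o(1)}\sum_{1\le m'\le2L}(m')^{-1/3}\ll L^2.
\]

\subsection{Quartic polynomials}\label{sec:quartic}

Write $x_3=x$, $x_1=x+u$, $x_2=y$ and $x_4=y+v$. Define $\Phi\in\Z[y,v]$ by
$Q(y+v)-Q(y)=v\Phi(y,v)$. Then~\eqref{eq:energy} becomes
\begin{equation}\label{eq:surface}
f(x,y,v)=u\Phi(x,u)-v\Phi(y,v)=0.
\end{equation}
There are $O(L^2)$ solutions with $Q(x+u)=Q(x)$, including all those with $v=0$.
There are also $O(L^2)$ solutions with $Q(u)=0$. For any other pair $(u,x)$, the
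divisor bound leaves at most $L^{o(1)}$ choices of $v$, and then at most three of
$y$. So $|u|\le L^{9/10}$ contributes at most $L^{19/10+o(1)}$ further solutions.

It is therefore enough to fix $u$ with
\[
L^{9/10}<|u|<L,\qquad Q(u)\ne0,
\]
and to show that the set $S$ of solutions $(x,y,v)$ with $v\ne0$ has $O(L)$
elements.

\medskip\noindent
{\bf Step 1: the geometry of the surface.}
The coefficient of $v^k$ in $f$ is $-c_k$, so $f$ is a primitive quartic. Give
$x,y,v$ the weights $4,1,3$. The part of $f$ of top weight is $c_4(4ux^3-v^4)$,
which is irreducible over every field in which $2uc_4\ne0$. Hence $f$ is
absolutely irreducible, both over $\Q$ and modulo each prime $p\nmid2uc_4$.

We claim that the surface $f=0$ contains $O(1)$ real lines. In the coordinates
$X=x+u/2+c_3/(4c_4)$ and $Y=y+v/2+c_3/(4c_4)$, its equation is
\[
4uX^3+(u^3+2Au)X+Bu=4vY^3+(v^3+2Av)Y+Bv
\]
for some rational $A,B$. The quartic part is $vY(4Y^2+v^2)$. So on a real line
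one of $v,Y$ is constant, and as $u\ne0$ they are not both constant. Let $t$ be
the nonconstant one and write $X=\tau t+\tau'$. The right-hand side has no term
in $t^2$, hence $\tau\tau'=0$.

If $\tau=0$, then the constant coordinate is zero and $\tau'$ is a root of the
left-hand side. If $\tau\ne0$, then comparing the coefficients of $t^3$ and $t$
gives
\begin{align*}
v&=u\tau^3,& v^3+2Av&=(u^3+2Au)\tau &&\text{if }t=Y,\\
Y&=4u\tau^3,& 4Y^3+2AY+B&=(u^3+2Au)\tau &&\text{if }t=v.
\end{align*}
In both cases $\tau$ satisfies an equation of degree nine and determines the
line. This proves the claim.

\medskip\noindent
{\bf Step 2: reduction to auxiliary polynomials.}
Put $K=L^{99/200}$. In Steps~3 and~4 we cover $S$ by the zero sets of at most
$L^{o(1)}$ polynomials of degree $O(K)$, none divisible by $f$. Assume this for
the moment.

By B\'ezout's theorem, each such polynomial cuts the surface $f=0$ in irreducible
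curves whose degrees sum to $O(K)$. The real lines on the surface contain $O(L)$
points of $S$ altogether, and any other line contains at most one. For curves of
degree $m\ge2$ we use Lemma~\ref{lem:BCN} and the inequality
$m^2L^{1/m}\ll mL^{1/2}+m^2$. This gives the required bound
\[
\#S\ll L+(KL^{1/2}+K^2)L^{o(1)}\ll L.
\]
The construction of the auxiliary polynomials depends on the size of
\[
H=\max_{1\le k\le4}|c_k|L^{k-4}.
\]

\medskip\noindent
{\bf Step 3: the case $H\ge L^{1/10}$.}
Since $0<|Q(u)|\le L^{O(1)}$, there is a prime $\ell\in(L,2L]$ not dividing
$Q(u)$. Let $f_i$ be the homogeneous part of $f$ of degree $i$. As
in~\cite{CCDN}, consider the irreducible form
\[
F(x_0,x,y,v)=\sum_{i=0}^4\ell^if_i(x,y,v)x_0^{4-i}.
\]
It is primitive, because $f$ is primitive and $f_0=Q(u)$. Also
$HL^4\le\|F\|\le L^{O(1)}$ and $F(\ell,x,y,v)=\ell^4f(x,y,v)$.
Lemma~\ref{lem:Walsh} with $B=2L$ gives a form $G$ of degree
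\[
O(L^{1/2-1/160}\log L)=O(K).
\]
The polynomial $G(\ell,x,y,v)$ vanishes on $S$ and is not divisible by $f$.

\medskip\noindent
{\bf Step 4: the case $H<L^{1/10}$.}
Here the gain comes from a congruence satisfied by the solutions, an idea also
used by Browning and Verzobio~\cite{BV}. For each of the $L^{o(1)}$ positive
divisors $g=L^\gamma$ of $u$, we construct one polynomial vanishing on the set
$S_g$ of points of $S$ with $\gcd(u,v)=g$.

By~\eqref{eq:surface}, on $S_g$ the numbers
\[
v_1=v/g,\qquad w=g\Phi(y,v)/u
\]
are integers. They satisfy $|v_1|\le L^{1-\gamma}$ and
$w\ll gHL^3/|u|\le L^{11/5+\gamma}$. Put
\[
\alpha=\max\{1-\gamma,1/2\},\qquad\beta=\frac{11}{5\alpha}.
\]
As $0\le\gamma\le1$, we have $\beta\ge11/5+\gamma$. Hence $|v_1|\le L^\alpha$ and
$w\ll L^\beta$.

Consider the polynomials
\begin{equation}\label{eq:monomials}
x^iy^jv_1^aw^b,\qquad0\le i,j\le2,\quad a,b\ge0,\quad a\alpha+b\beta\le K.
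\end{equation}
They have degree $O(K)$ in $x,y,v$. They are linearly independent, because
$\Phi$ is a cubic in $y$ with constant leading coefficient. No nontrivial
combination of them is divisible by $f$, because $f$ has degree three in $x$.
Their number is
\[
s=\frac{9K^2}{2\alpha\beta}+O(K)=\frac{45}{22}K^2+O(K),
\]
and the sum of $a\alpha+b\beta$ over all of them is $\frac23Ks+O(K^2)$.

Evaluate the polynomials~\eqref{eq:monomials} at any $s$ points of $S_g$, and
suppose that the resulting integer determinant $\Delta$ is nonzero. Expanding it
gives
\begin{equation}\label{eq:upper}
\log|\Delta|\le\tfrac23Ks\log L+O(K^3).
\end{equation}
The polynomials~\eqref{eq:monomials} differ from the integer polynomials
$x^iy^jv^a\Phi^b$ by constant factors which are units at every prime $p\nmid u$.
So Lemma~\ref{lem:Sal} applies to $\Delta$ at all sufficiently large primes
$p\nmid2uc_4$. By~\eqref{eq:height},
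\[
\sum_{p\mid2uc_4}\frac{\log p}{p}\ll\log\log L.
\]
Summing over the admissible primes $p\le K$, we find that
\begin{equation}\label{eq:lower}
\log|\Delta|\ge\frac{2\sqrt2}{3}s^{3/2}\bigl(\log K-O(\log\log L)\bigr).
\end{equation}
Together, \eqref{eq:upper} and~\eqref{eq:lower} give
$\frac{99}{200}\sqrt{45/11}\le1+o(1)$. This is false for large $L$, since
$99^2\cdot45>200^2\cdot11$.

Thus the matrix of values of~\eqref{eq:monomials} on $S_g$ has rank less than
$s$, and a nontrivial combination of these polynomials vanishes on $S_g$. This
completes the proof of Theorem~\ref{thm:energy}.

\subsection{Third moments}

Theorem~\ref{thm:energy} fails for $D=2$ by a logarithmic factor. For this reason
we work with the third moment.

\begin{lemma}\label{lem:third}
Let $Q$ be an integer-valued polynomial of degree $D\ge2$ and let $I$ be a block
of $L$ integers. Then
\[
\Bigl\|\sum_{j\in I}\e(Q(j)\theta)\Bigr\|_3\ll L^{1/2},
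\]
with an implied constant depending only on $D$.
\end{lemma}

\begin{proof}
Denote the sum by $S(\theta)$. For $D\ge3$ we have
$\|S\|_3^4\le\|S\|_4^4=\mathsf E(Q;I)$, and Theorem~\ref{thm:energy} applies.

For $D=2$ we use the classical estimate, see~\cite[Theorem~6]{FJK},
\[
\Bigl|\sum_{j\in I}\e(\alpha j^2+\beta j)\Bigr|\le C(Lq^{-1/2}+q^{1/2}).
\]
It holds with an absolute constant $C$ for all real $\beta$, whenever
$|\alpha-b/q|\le q^{-2}$ and $\gcd(b,q)=1$. In our case $\alpha=k\theta/2$ with an
integer $k\ne0$. So $\alpha$ is uniformly distributed modulo one when $\theta$ is
uniform in $[0,2)$.

Let $t\ge2C$ and $Y=t^2/(4C^2)$. By Dirichlet's theorem there is a reduced
fraction $b/q$ with $q\le Y$ and $|\alpha-b/q|\le1/(qY)$. If $|S(\theta)|>t$, then
the estimate above forces $q<4C^2L^2/t^2$. Hence
\[
\lambda(\{|S|>t\})\le\frac{4C^2L^2}{t^2}\cdot\frac2Y\ll L^2t^{-4},
\]
and the final bound is trivial for $t<2C$. Integrating $3t^2\lambda(\{|S|>t\})$
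separately over $t\le L^{1/2}$ and $t>L^{1/2}$ gives $\|S\|_3^3\ll L^{3/2}$.
\end{proof}

\section{Absence of flatness}

\subsection{A general criterion}

In this section we consider, for $\nu=1,2,\ldots$, integers
\[
0=a_0<a_1<\ldots<a_r=\Lambda,
\]
where $r$, $\Lambda$ and the $a_j$ depend on $\nu$. We assume that $r\to\infty$
and that
\begin{equation}\label{eq:gaps}
\#\{j:~a_{j+1}-a_j\le m\}=o(r)\qquad\text{for each fixed }m.
\end{equation}
We put $\xi_j=a_j/\Lambda$ and
\[
P_\nu(\theta)=\frac1{\sqrt r}\sum_{j=0}^{r-1}\e(a_j\theta),
\]
and we let $\mu_\nu$ be the uniform probability measure on
$\{\xi_0,\ldots,\xi_{r-1}\}$.

Chen, Kerr, Maynard and Shparlinski~\cite{CKMS} compare second and fourth moments
over small boxes to show that Weyl sums have square root size on a fixed
proportion of each box. The next proof uses such a comparison, over an arbitrary
measurable set, together with Lemma~\ref{lem:tone}.

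\begin{lemma}\label{lem:main}
Suppose that $\mu_\nu$ converges weakly to $\mu$. Suppose also that there are an
open interval $\fJ\subseteq(0,1)$ and constants $p>2$ and $C>0$ such that:
\begin{itemize}
\item[(i)] the restriction of $\mu$ to $\fJ$ is nonzero and has no atoms;
\item[(ii)] for all large $\nu$ and every block $I$ with
$\{\xi_j:j\in I\}\subseteq\fJ$, we have
$\|\sum_{j\in I}\e(a_j\theta)\|_p\le C(\#I)^{1/2}$.
\end{itemize}
Then $(P_\nu)$ is not flat on any set of positive measure.
\end{lemma}

\begin{proof}
Suppose that $(P_\nu)$ is flat on $E$, where $\lambda(E)>0$. For
$\varphi\in C_c^\infty(\R)$ put
\[
P_\nu^\varphi(\theta)=\frac1{\sqrt r}\sum_{j=0}^{r-1}\varphi(\xi_j)\e(a_j\theta).
\]
If $\varphi$ is supported in a compact interval $\cK\subseteq\fJ$, then (ii) and
partial summation give
\begin{equation}\label{eq:weighted}
\|P_\nu^\varphi\|_p\le C\mu_\nu(\cK)^{1/2}\int_\R|\varphi'(\xi)|\,d\xi.
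\end{equation}

Fix $W\in C_c^\infty(\fJ)$ with $0\le W\le1$ and $\eta=\int W^2\,d\mu>0$.
By~\eqref{eq:weighted}, the functions $|P_\nu^W|^2$ are bounded in $L^{p/2}(\T)$.
Their means tend to $\eta$, and by~\eqref{eq:gaps} each of their other Fourier
coefficients tends to zero. So they converge weakly to $\eta$ in $L^{p/2}(\T)$,
and
\begin{equation}\label{eq:second}
\int_E|P_\nu^W|^2\,d\lambda\to\eta\lambda(E)>0.
\end{equation}

We now show that flatness makes this integral small. Let $0<\delta<1/4$. Fix a
smooth function $w$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For a
large integer $K$ put
\[
w_k(\xi)=w(K\xi-k),\qquad\cK_k=[(k-2)/K,(k+2)/K],
\]
where $k$ runs over the integers for which $\cK_k$ meets the support of $W$. These
intervals lie in $\fJ$, and no point belongs to more than five of them.
By~\eqref{eq:weighted} and the Chebyshev inequality,
\begin{align*}
\limsup_{\nu\to\infty}\lambda\bigl(\{\max_k|P_\nu^{w_k}|>1/2\}\bigr)
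&\ll\sum_k\mu(\cK_k)^{p/2}\\
&\le5\max_k\mu(\cK_k)^{p/2-1},
\end{align*}
with an implied constant independent of $K$. By (i), we can fix $K$ so large that
the left-hand side is at most $\delta$.

For $\theta\in\T$, the function $F_\theta(t)=P_\nu(\theta+t/\Lambda)$ has the
form~\eqref{eq:F}, and $F_\theta[\varphi]=P_\nu^\varphi(\theta)$. Let
$\varepsilon$ be given by Lemma~\ref{lem:tone} for $M=\pi/\delta$, for our
$\delta$, and for the family consisting of $W$ and the $w_k$. Since
\[
\int_\T\int_\R\frac{|F_\theta(t)|^2}{1+t^2}\,dt\,d\theta=\pi,
\]
the first hypothesis of that lemma fails on a set of $\theta$ of measure at most
$\delta$. Furthermore,
\begin{align*}
\int_E\int_0^1\bigl||F_\theta(t)|-1\bigr|\,dt\,d\theta
&\le\int_E\bigl||P_\nu|-1\bigr|\,d\lambda\\
&\quad+2\sup_{0\le\tau\le1/\Lambda}\|\mathbf 1_{E+\tau}-\mathbf 1_E\|_2,
\end{align*}
and the right-hand side tends to zero. So the second hypothesis fails on a subset
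of $E$ of measure $o(1)$.

Thus for large $\nu$, and for all $\theta\in E$ outside a set of measure at most
$3\delta$, Lemma~\ref{lem:tone} applies to $F_\theta$ and
$|P_\nu^{w_k}(\theta)|\le1/2$ for all $k$. The frequency $\xi$ given by that
lemma satisfies $|w_k(\xi)|\le1/2+\delta<1$ for all $k$. It therefore lies
outside the support of $W$, and so $|P_\nu^W(\theta)|\le\delta$. Applying the
H\"older inequality on the exceptional set, we obtain
\[
\int_E|P_\nu^W|^2\,d\lambda\le\delta^2+(3\delta)^{1-2/p}\|P_\nu^W\|_p^2.
\]
For small $\delta$ this contradicts~\eqref{eq:second}.
\end{proof}

\subsection{Sums with a polynomial part}

We keep the notation above, including the assumption~\eqref{eq:gaps}.

\begin{lemma}\label{lem:poly}
Fix $D\ge2$ and $\kappa>0$. Suppose that for each $\nu$ there are indices
$0\le b<b'\le r$ and a polynomial $Q$ with $2\le\deg Q\le D$ such that $a_j=Q(j)$
for $b\le j\le b'$, and
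\[
b'-b\ge\kappa r,\qquad a_{b'}-a_b\ge\kappa\Lambda.
\]
Then $(P_\nu)$ is not flat on any set of positive measure.
\end{lemma}

\begin{proof}
We first show that for every interval $\cK$ of length $\delta$,
\begin{equation}\label{eq:spread}
\#\{b\le j\le b':~\xi_j\in\cK\}\ll\delta^{1/D}r+1.
\end{equation}
The indices counted form a block, say of $L$ elements. If $L>D$, choose $D+1$ of
them with equal gaps $\lfloor(L-1)/D\rfloor\gg L$. The values of $Q$ at these
nodes differ by at most $\delta\Lambda$, so Lagrange interpolation gives
\[
\kappa\Lambda\le Q(b')-Q(b)\ll\delta\Lambda(r/L)^D.
\]
This proves~\eqref{eq:spread}.

Flatness passes to subsequences, so we may assume that $\mu_\nu\to\mu$ weakly,
$\xi_b\to\alpha$ and $\xi_{b'}\to\beta$. By~\eqref{eq:spread} there is
$\delta_0>0$ such that $\mu_\nu([\alpha+2\delta_0,\beta-2\delta_0])\ge\kappa/2$
for large $\nu$. Let $\fJ=(\alpha+\delta_0,\beta-\delta_0)$, so that
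$\mu(\fJ)>0$.

For large $\nu$, every $j$ with $\xi_j\in\fJ$ satisfies $b\le j\le b'$. Hence
$\mu$ has no atoms in $\fJ$, again by~\eqref{eq:spread}. Moreover, $Q$ takes
integer values at more than $D$ consecutive integers and so is integer-valued.
Lemma~\ref{lem:third} now gives condition (ii) of Lemma~\ref{lem:main} with
$p=3$, and the result follows.
\end{proof}

\section{Proofs of results on the spectral type and on $L^1$ norms}

\subsection{Proofs of Theorems~\ref{thm:stair} and~\ref{thm:partial}}
\label{sec:proofs}

Theorem~\ref{thm:stair} is the case $J_n=\{0,\ldots,r_n-1\}$, $\kappa=1$ of
Theorem~\ref{thm:partial}.

Suppose that $T$ satisfies the hypotheses of Theorem~\ref{thm:partial} and that
its spectrum is not singular. By Lemma~\ref{lem:flat}, along a sequence of stages
$n$ at which $J_n$ is given, $P_n$ is flat on a set $E$ of positive measure. We
may take $E$ compact. After passing to a further subsequence, one of the
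following cases occurs.

\medskip\noindent
{\bf Case 1:} $r_n=r$ is constant. Then $|P_n|\le\sqrt r$, so flatness gives
$|P_n|^2\to1$ in $L^1(E)$. The function $|P_n|^2-1$ is a sum of fewer than $r^2$
exponentials with coefficients $1/r$. The frequency $a_{n,r-1}$ occurs once, and
all the others differ from it by at least $h_n$. By the Riemann--Lebesgue lemma,
\[
\int_E(|P_n(\theta)|^2-1)\e(-a_{n,r-1}\theta)\,d\theta\to\lambda(E)/r>0,
\]
a contradiction.

\medskip\noindent
{\bf Case 2:} $r_n\to\infty$ and each $p_n$ is constant. Let $G_n$ be the part of
$P_n$ with $j\in J_n$. Its frequencies form an arithmetic progression, so
$\|G_n\|_1\ll r_n^{-1/2}\log r_n$. Hence $P_n-G_n$ is also flat on $E$, which
implies that
\[
\liminf_n\int_E|P_n-G_n|^2\,d\lambda\ge\lambda(E).
\]
On the other hand, $|P_n-G_n|^2$ has mean at most $1-\kappa$, and its nonzero
frequencies have size at least $h_n$. As $E$ is compact, the upper limit of the
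same integral is at most $(1-\kappa)\lambda(E)$. This is a contradiction.

\medskip\noindent
{\bf Case 3:} $r_n\to\infty$ and each $p_n$ is nonconstant. Take $a_j=a_{n,j}$
and $\Lambda=h_{n+1}$. Then~\eqref{eq:gaps} holds, as all gaps are at least
$h_n$. Write $J_n=\{b,\ldots,b'-1\}$. For $b\le j\le b'$ the numbers $a_j$ are
the values of a polynomial of degree $\deg p_n+1\ge2$. By~\eqref{eq:kappa},
Lemma~\ref{lem:poly} applies with $D=d+1$ and gives a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:crit}}

Suppose that the spectrum is not singular. By Lemma~\ref{lem:flat} and Case~1 of
Section~\ref{sec:proofs}, we may pass to a sequence of the given stages along
which $r_n\to\infty$ and $P_n$ is flat on a set of positive measure. Since
\[
0\le a_{n,j}-jh_n\le h_{n+1}-r_nh_n,
\]
the relation~\eqref{eq:finite} gives $a_{n,j}/h_{n+1}=j/r_n+o(1)$ uniformly in
$j$. So the limit measure $\mu$ is the Lebesgue measure on $[0,1]$. Along a
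further subsequence, the endpoints of $r_n^{-1}J_n$ converge to some
$\alpha<\beta$. Lemma~\ref{lem:main}, with $\fJ$ the open middle third of
$(\alpha,\beta)$, now gives a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:L1}}

Let $P(\theta)=N^{-1/2}\sum_{j=1}^N\e(Q(j)\theta)$. The top Fourier coefficient
of $|P|^2-1$ is $1/N$, so
\[
\frac1N\le\bigl\||P|^2-1\bigr\|_1\le2\bigl\||P|-1\bigr\|_2
=2(2-2\|P\|_1)^{1/2}.
\]
If the theorem fails for some $D$, then there is a sequence of such sums with
$\|P\|_1\to1$. By the last display, $N\to\infty$ and the sequence is flat on $\T$.

Omitting the last term and renormalising does not affect flatness. So we take
$r=N-1$ and $a_j=Q(j+1)-Q(1)$. Condition~\eqref{eq:gaps} holds because
$Q(j+1)-Q(j)$ takes each value at most $D-1$ times. This contradicts
Lemma~\ref{lem:poly} with $b=0$, $b'=r$ and $\kappa=1$. \qed

\subsection{Further comments}

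\begin{remark}
Our proof of Theorem~\ref{thm:L1} uses compactness and gives no numerical value
of $c_D$. We do not know whether $c_D$ can be chosen independently of $D$.
\end{remark}

\begin{remark}
At stage $n$, any spacers are the values of a polynomial of degree less than
$r_n$. So removing the bound on the degree in Theorem~\ref{thm:stair} would
amount to treating all rank one transformations, about which we make no claim.
\end{remark}

\end{document}
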